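\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\setlist[enumerate]{label=(\roman*),leftmargin=*}

\subjclass[2020]{Primary 14E30; Secondary 14L24, 14M25, 52B11.}
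\keywords{GIT-fan, Mori chamber decomposition, minimal model, flop, Mori dream space, normal fan}

\begin{document}
\title[Flop graphs of minimal models]{Realizing fans by GIT with symmetry and\\ the flop graphs of minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the graphs formed by the minimal models of a variety of general type and the flops between them: they are exactly the graphs of vertices and bounded edges of rational polyhedra. Every such graph occurs for a variety whose minimal models are all smooth. We also show that the fans which occur as the local structure of a Mori chamber decomposition in the interior of the moving cone are exactly the normal fans of rational polytopes. Each of them occurs at the anticanonical class of a terminal weak Fano variety.
\end{abstract}
\maketitle

\section{Introduction}

A variety of general type has finitely many minimal models~\cite{BCHM}, and any two of them are connected by flops~\cite{Kaw}. They therefore form the vertices of a finite connected graph, the \emph{flop graph}. This graph is dual to a fan, whose maximal cones are the nef cones of the minimal models relative to the canonical model. Hu/Keel~\cite{HK} identified fans of this kind, the \emph{Mori chamber decompositions}, with GIT-fans of torus actions. B\"ohm/Keicher/Ren~\cite{BKR} gave an algorithm that computes GIT-fans up to a finite symmetry group, and found $176\,512\,180$ chambers in the moving cone of $\overline{M}_{0,6}$.

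In the cases that are understood in general, these fans have a special shape. Over a threefold flopping contraction they are cut out by hyperplane arrangements coming from Dynkin diagrams, see Pinkham~\cite{Pin} and Wemyss~\cite{Wem}. For symplectic resolutions they are again cut out by hyperplanes, see Namikawa~\cite{Nam}. For toric varieties they come from the secondary fans of Gelfand/Kapranov/Zelevinsky~\cite{GKZ}. For arbitrary varieties of general type, Martinelli/Schreieder/Tasin~\cite{MST} bounded the number of minimal models in terms of dimension and volume, and particular configurations of minimal models have been built by toric methods, recently by Fujino/Sato~\cite{FS}. Here we solve two inverse problems:
\begin{itemize}[leftmargin=*]
\item which graphs are flop graphs of varieties of general type, and
\item which fans describe a Mori chamber decomposition near an interior point of the moving cone.
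\end{itemize}

We work over $\CC$. Let $Y$ be a projective variety with canonical singularities. A \emph{minimal model over $Y$} is a projective crepant birational morphism $X\to Y$ with $X$ terminal and $\QQ$-factorial, taken up to isomorphism over $Y$. If $K_Y$ is ample, these are the marked minimal models of the varieties with canonical model $Y$; this is how we count minimal models throughout. The cones $\Nef(X/Y)$ are the maximal cones of a fan $\Lambda(Y)$. Fans are compared up to $\QQ$-linear isomorphism, and polyhedra are assumed to have a vertex.

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item For every projective variety $Y$ with canonical singularities, $\Lambda(Y)$ is the normal fan of a full-dimensional rational polyhedron. The polyhedron is bounded if and only if $Y$ is terminal.
\item Let $P$ be a full-dimensional rational polyhedron whose recession cone is simplicial or zero. Then the normal fan of $P$ is $\Lambda(Y)$ for some $Y$ with $K_Y$ ample such that all minimal models over $Y$ are smooth.
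\item If $P$ is a polytope, then its normal fan is also $\Lambda(Y)$ for a terminal Fano variety $Y$, and for a terminal variety $Y$ with $K_Y\sim_\QQ 0$.
\end{enumerate}
\end{theorem}

Part (i) is a short consequence of the negativity lemma and is presumably known to experts; compare~\cite{SC} and, for GIT-fans, \cite{AH,CM}. The new content is the converse (ii), (iii). It gives the answers to both problems.

\begin{corollary}\label{cor:graphs}
A finite graph is the flop graph of a variety of general type if and only if it is the graph of vertices and bounded edges of a rational polyhedron. In this case, the variety can be chosen such that all of its minimal models are smooth.
\end{corollary}

The \emph{local fan} of a fan at a point consists of the tangent cones of the cones containing that point, taken modulo their common lineality space.

\begin{corollary}\label{cor:mds}
A fan is the local fan of the Mori chamber decomposition of a Mori dream space $X$ at an interior point of $\Mov(X)$ if and only if it is the normal fan of a full-dimensional rational polytope. One can always take $X$ terminal weak Fano and the point to be $-K_X$.
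\end{corollary}

The idea of the construction is as follows. For the cone over a Segre product, the polyhedron in Theorem~\ref{thm:main}(i) is a simplex. Every polytope is a projection of a simplex, and projecting amounts to letting only a prescribed subspace of the local divisor classes extend to $Y$. For surface singularities, the problem of making few local classes extend was studied in~\cite{PvS}. We need in addition that no flops occur apart from the prescribed ones. We achieve both by placing $p$ overlapping copies of the Segre cone in a toric variety with an action of $\ZZ/p$. The overlaps force the invariant divisor classes into the prescribed subspace. We then pass to the quotient and, following the method of Godeaux and Serre, avoid the fixed points by cutting with hypersurfaces.

Section~\ref{sec:fan} fixes notation and proves Theorem~\ref{thm:main}(i). In Section~\ref{sec:config}, we attach to a polyhedron a vector configuration with cyclic symmetry; this is the main step. Section~\ref{sec:git} studies the associated GIT-quotients. Section~\ref{sec:examples} contains two examples and shows that the dimension of $Y$ in Theorem~\ref{thm:main} cannot be bounded. The proofs of the results above are completed in Section~\ref{sec:realization}.

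\section{The fan of minimal models}\label{sec:fan}

We use the terminology of~\cite{KM}. Let $Y$ be projective with canonical singularities. By~\cite[Corollary~1.4.3]{BCHM}, there is a minimal model $X\to Y$. Any two minimal models are isomorphic in codimension one. A divisor which is nef over $Y$ is semiample over $Y$ by the basepoint-free theorem, so the $\QQ$-vector spaces $N^1(X/Y)$ are all identified by strict transform.

The morphism $X\to Y$ is of Fano type, hence a relative Mori dream space, see~\cite[Corollary~1.3.2]{BCHM} and~\cite{HK,Oh}. We use the following consequences. There are finitely many minimal models $X_1,\ldots,X_s$. The cones $\Nef(X_j/Y)$ are the maximal cones of a rational fan $\Lambda(Y)$, whose support is the convex cone $\Mov(X/Y)$ of relatively movable classes. Two of these cones share a facet if and only if the models differ by a flop.

Normal fans are inner normal fans. If $P\subseteq N^*$ has vertices $\ell_1,\ldots,\ell_s$ and recession cone $\sigma^\vee$, where $\sigma\subseteq N$, then the maximal cones of its normal fan are
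\begin{equation}\label{eq:normal}
\lambda_j\ :=\ \{w\in\sigma \mid \ell_j(w)\le \ell_{j'}(w)\text{ for all } j'\}.
\end{equation}
Two of them share a facet if and only if the vertices are joined by an edge.

\begin{lemma}\label{lem:regular}
Let $X_j\to Y$, $1\le j\le s$, be birational morphisms of normal projective varieties. Suppose that the $X_j$ are $\QQ$-factorial and isomorphic in codimension one over $Y$, and that strict transform identifies the spaces $N^1(X_j/Y)$. If the $\Nef(X_j/Y)$ are the maximal cones of a fan with convex support $\sigma$, then this fan is the normal fan of a full-dimensional rational polyhedron.
\end{lemma}

\begin{proof}
Identify $N^1(X_1/Y)$ with a vector space of $\QQ$-divisors by lifting a basis. Write $D_j$ for the strict transform on $X_j$ of such a divisor $D$. Let $p_j\colon Z\to X_j$ be a common resolution and let $A$ be ample on $Z$. Define rational linear forms
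\[
\ell_j(D)\ :=\ p_j^*D_j\cdot A^{\dim Z-1}.
\]
Suppose that $D_j$ is nef over $Y$. The divisor $F:=p_i^*D_i-p_j^*D_j$ is $p_i$-exceptional and $-F$ is $p_i$-nef. By the negativity lemma~\cite[Lemma~3.39]{KM}, $F$ is effective. If $D_i$ is also nef over $Y$, then $F=0$ by symmetry. Conversely, $F=0$ implies that $D_i$ is nef over $Y$. Hence $\ell_j(D)\le\ell_i(D)$, with equality precisely if $D_i$ is nef over $Y$.

The nef cones are therefore given by~\eqref{eq:normal}, and the fan is the normal fan of $\conv(\ell_1,\ldots,\ell_s)+\sigma^\vee$. This polyhedron is full-dimensional because nef cones contain no lines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The first claim is Lemma~\ref{lem:regular}. The polyhedron is bounded if and only if every class is movable over $Y$. If $Y$ is terminal, then $X\to Y$ is small and this holds. Otherwise there is an exceptional divisor, and by the negativity lemma it is not nef on any $X_j$.
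\end{proof}

\section{A vector configuration with symmetry}\label{sec:config}

In this section and the next, $P$ is a polyhedron as in Theorem~\ref{thm:main}(ii), of dimension $k\ge1$ and with vertices $\ell_1,\ldots,\ell_s$. We choose coordinates in which the support of its normal fan is
\[
\{w\in\QQ^k\mid w_1,\ldots,w_r\ge0\}.
\]
Thus $r=0$ if $P$ is a polytope. After scaling and translating $P$, we have
\[
\ell_j(w)\ =\ \sum_{i=1}^k a_{ij}w_i\qquad\text{with integers } 0<a_{ij}<a .
\]
The cones $\lambda_j$ are as in~\eqref{eq:normal}. For a function $\varphi$ on a finite set and a subset $J$, we write $\varphi(J):=\sum_{u\in J}\varphi(u)$.

\begin{construction}[The configuration]\label{con:config}
Fix a prime $p>2as+2$ and let $G:=\ZZ/p$. For each $1\le i\le k$, choose $3s$ pairwise disjoint subsets $O^+_{ij},O^-_{ij},O^0_{ij}\subseteq G$, $1\le j\le s$, with
\[
|O^+_{ij}|=|O^-_{ij}|=a_{ij},\qquad |O^0_{ij}|=2(a-a_{ij}).
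\]
For each $i$, their union has $2as<p$ elements. Let $\cA$ be the set of symbols
\begin{align*}
&x_i^+(h),\ x_i^-(h),\ v_i(h) &&\text{for } 1\le i\le k,\ h\in G,\\
&y(t) &&\text{for } t\in G^s \text{ with pairwise distinct entries}.
\end{align*}
The group $G$ acts freely on $\cA$ by translating $h$ and all entries of $t$. We call $\{x_i^+(h),x_i^-(h),v_i(h)\}$ a \emph{triple of type $i$}. The \emph{blocks} of $g\in G$ are the $s$ pairwise disjoint sets
\begin{align*}
J_j(g)\ :=\ &\{x_i^\pm(g+o)\mid 1\le i\le k,\ o\in O^\pm_{ij}\}\\
&\cup\ \{v_i(g+o)\mid 1\le i\le k,\ o\in O^0_{ij}\}\ \cup\ \{y(t)\mid t_j=g\}.
\end{align*}
All blocks have the same cardinality, which is at least two, and they cover $\cA$. A triple has at most one element in the union of the blocks of a given $g$. We say that it is \emph{attached to $g$} if it is of type $i\le r$ and its element $v_i(h)$ lies in a block of $g$. Let $\cA(g)$ be the union of the blocks of $g$ and the triples attached to $g$.

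For $\varphi\colon\cA\to\QQ$, put
\[
\delta_{i,h}(\varphi)\ :=\ \varphi(x_i^+(h))+\varphi(x_i^-(h))-2\varphi(v_i(h)).
\]
We call $\varphi$ \emph{balanced} if
\begin{equation}\label{eq:balanced}
\varphi(J_1(g))=\ldots=\varphi(J_s(g))\quad(g\in G),\qquad
\delta_{i,h}(\varphi)=0\quad(i\le r,\ h\in G).
\end{equation}
A function on $\cA(g)$ is called balanced if it satisfies these equations for the blocks of $g$ and for the triples attached to $g$.

Let $M$ be the lattice of integral balanced functions on $\cA$, and let $L:=\Hom(M,\ZZ)$. By evaluation, we regard $\cA$ as a family of vectors in $L$. It generates $L$, because $M$ is saturated in $\ZZ^\cA$. The constant function $1$ is balanced, so the vectors of $\cA$ are primitive and lie in an affine hyperplane.
\end{construction}

Counting how often each symbol occurs in the blocks $J_j(g)$, $g\in G$, we obtain for every $\varphi\colon\cA\to\QQ$
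\begin{equation}\label{eq:sum}
\sum_{g\in G}\varphi(J_j(g))\ =\ \sum_{i=1}^k a_{ij}\sum_{h\in G}\delta_{i,h}(\varphi)
\ +\ 2a\sum_{i,h}\varphi(v_i(h))+\sum_t\varphi(y(t)).
\end{equation}
The last two terms do not depend on $j$. If $\psi$ is $G$-invariant, then $w_i(\psi):=\delta_{i,h}(\psi)$ does not depend on $h$. This defines a surjective linear map $\psi\mapsto w(\psi)\in\QQ^k$ on the invariant functions, and~\eqref{eq:sum} gives
\begin{equation}\label{eq:key}
\psi(J_{j'}(g))-\psi(J_j(g))\ =\ \ell_{j'}(w(\psi))-\ell_j(w(\psi))\qquad\text{for all } g\in G.
\end{equation}
In particular, $\psi$ is balanced if $w(\psi)=0$.

Equation~\eqref{eq:key} says that invariant functions see the polyhedron $P$. The next proposition shows that the overlaps of the sets $\cA(g)$ do not change the geometry of any one of them.

\begin{proposition}\label{prop:faces}
Let $g\in G$.
\begin{enumerate}
\item Every integral balanced function on $\cA(g)$ extends to an element of $M$.
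\item Some element of $M$ is zero on $\cA(g)$ and positive on $\cA\setminus\cA(g)$. In particular, $\sigma(g):=\cone(\cA(g))$ is a proper face of $\cone(\cA)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry, we may take $g=0$. Let $\cA^*$ be the set of all $y(t)$ such that no entry of $t$ is $0$. These are exactly the $y(t)$ outside $\cA(0)$.

Suppose that $\varphi\colon\cA\to\ZZ$ satisfies
\begin{equation}\label{eq:almost}
\begin{gathered}
\varphi(J_1(0))=\ldots=\varphi(J_s(0)),\\
\delta_{i,h}(\varphi)=0\quad(i\le r,\ h\in G),\qquad \sum_{h\in G}\delta_{i,h}(\varphi)=0\quad(i>r).
\end{gathered}
\end{equation}
We claim that $\varphi$ can be turned into an element of $M$ by changing it on $\cA^*$. Let $d(h)\in\ZZ^s/\ZZ(1,\ldots,1)$ be the class of $(\varphi(J_j(h)))_j$. Then $d(0)=0$, and $\sum_h d(h)=0$ by~\eqref{eq:sum}. Let $h,h'\in G$ be distinct and nonzero, and let $1\le j\le s$. Since $p\ge s+2$, there are $y(t),y(t')\in\cA^*$ with $t_j=h$ and $t'_j=h'$, and with all other entries of $t$ and $t'$ equal. Add $1$ to $\varphi(y(t))$ and subtract $1$ from $\varphi(y(t'))$. This adds the $j$-th unit vector to $d(h)$, subtracts it from $d(h')$, and leaves the other values of $d$ unchanged. By such steps we achieve $d(h)=0$ for all $h\ne1$. Then also $d(1)=0$, which proves the claim.

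Two observations allow us to satisfy~\eqref{eq:almost}. First, a triple of type $i\le r$ which is not attached to $0$ meets $\cA(0)$ at most in one of its elements $x_i^\pm(h)$. Second, for each $i>r$ there is a triple of type $i$ disjoint from $\cA(0)$.

For (i), the first observation lets us extend the given function to the triples of type $i\le r$ with $\delta_{i,h}=0$. Extend it arbitrarily to the rest of $\cA$. For each $i>r$, adjust its value at $x_i^+(h)$ in a triple disjoint from $\cA(0)$ so that~\eqref{eq:almost} holds. Now apply the claim.

For (ii), start with $\varphi=0$ on $\cA(0)$. On an unattached triple of type $i\le r$, give $(x_i^+(h),v_i(h),x_i^-(h))$ the values $(1,1,1)$, $(0,1,2)$ or $(2,1,0)$, so that the zeros are exactly the elements of $\cA(0)$. On all remaining symbols put $\varphi=2$. For $i>r$, the sum $\sum_h\delta_{i,h}(\varphi)$ is even, and we make it zero by increasing the value at $x_i^+(h)$ or at $v_i(h)$ in a triple disjoint from $\cA(0)$. The claim yields an element of $M$ which is zero on $\cA(0)$ and positive outside $\cA(0)\cup\cA^*$. The indicator function of $\cA^*$ is balanced, since $|\cA^*\cap J_j(h)|$ does not depend on $j$. Adding a large multiple of it finishes the proof.
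\end{proof}

Let $\psi$ be a function on a finite family $S$ of vectors in $L$. A subset $I\subseteq S$ is a \emph{$\psi$-face} of $S$ if there is $m\in M_\QQ$ with $m\le\psi$ on $S$ and $m=\psi$ on $I$. In other words, $I$ is contained in a cell of the regular subdivision of $S$ defined by $\psi$.

A \emph{$j$-basis} of $\cA(g)$ is a subset obtained by deleting one element from each block $J_{j'}(g)$ with $j'\neq j$, and one of the two elements $x_i^\pm(h)$ from each triple attached to $g$. Every element of $\cA(g)$ lies in some $j$-basis.

\begin{lemma}\label{lem:bases}
Let $g\in G$ and $1\le j\le s$.
\begin{enumerate}
\item Every $j$-basis of $\cA(g)$ is part of a lattice basis of $L$.
\item If $\psi$ is $G$-invariant and $w(\psi)\in\lambda_j^\circ$, then the $\psi$-faces of $\cA(g)$ are exactly the subsets of its $j$-bases.
\end{enumerate}
\end{lemma}

\begin{proof}
An integral function on a $j$-basis extends to an integral balanced function on $\cA(g)$: solve first for the deleted elements of the blocks and then for those of the triples. By Proposition~\ref{prop:faces}(i), it extends to an element of $M$. This gives (i).

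For (ii), let $m\in M_\QQ$ and put $f:=\psi-m$ and $w:=w(\psi)$. For $j'\ne j$ and for the attached triples, we have
\begin{align*}
f(J_{j'}(g))&=f(J_j(g))+\ell_{j'}(w)-\ell_j(w),\\
f(x_i^+(h))+f(x_i^-(h))&=2f(v_i(h))+w_i .
\end{align*}
Here $\ell_{j'}(w)-\ell_j(w)$ and $w_i$ are positive. So if $f\ge0$ on $\cA(g)$, then its zero set there is contained in a $j$-basis. Conversely, given a $j$-basis, choose $m$ such that $f$ vanishes on it. The same two equations show that $f$ is positive on the deleted elements.
\end{proof}

We now embed the cones $\sigma(g)$ in a complete fan whose other cones carry no new linear relations.

\begin{construction}[The complete fan]\label{con:fan}
Let $u_\infty:=-\sum_{u\in\cA}u$. The pyramid $\conv(\cA\cup\{u_\infty\})$ is $G$-invariant and contains the origin in its interior. The cones over its proper faces form a complete fan $\Phi_0$, and $\cone(\cA)\in\Phi_0$. Call a cone of $\Phi_0$ \emph{special} if it is a face of some $\sigma(g)$. For each non-special cone $\kappa$, let $b_\kappa\in L$ be the primitive vector in the direction of the sum of the primitive generators of $\kappa$.

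Perform the stellar subdivisions at the $b_\kappa$ in order of decreasing dimension of $\kappa$. At the stage when the cones $\kappa$ of a given dimension are treated, no cone contains two of them, so they can be subdivided simultaneously. The result is a $G$-invariant fan $\Phi$, whose cones are
\begin{equation}\label{eq:cones}
\tau+\cone(b_{\kappa_1},\ldots,b_{\kappa_n}),\qquad \tau\prec\kappa_1\prec\ldots\prec\kappa_n,\quad n\ge0,
\end{equation}
with $\tau$ special and the $\kappa_i$ non-special. Here the $b_{\kappa_i}$ are linearly independent modulo the span of $\tau$.

Let $\cB$ consist of $\cA$ and the $b_\kappa$; we call the latter the \emph{new} vectors. The gauge function of the pyramid is strictly convex on $\Phi_0$. Lowering it slightly and $G$-invariantly at the $b_\kappa$ in each stage, we obtain a $G$-invariant rational function $\psi_0$ which is strictly convex on $\Phi$, positive on $\cB$, and equal to $1$ on $\cA$.
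\end{construction}

The $\psi_0$-faces of $\cB$ are the subsets contained in a cone of $\Phi$. For a $G$-invariant function $\psi\colon\cB\to\QQ$, we write $w(\psi):=w(\psi|_\cA)$.

\begin{lemma}\label{lem:refine}
Let $\psi\colon\cB\to\QQ$ be $G$-invariant and let $\varepsilon>0$ be small.
\begin{enumerate}
\item If $w(\psi)=0$, then $\psi_0+\varepsilon\psi$ and $\psi_0$ have the same faces.
\item If $w(\psi)\in\lambda_j^\circ$, then $I\subseteq\cB$ is a $(\psi_0+\varepsilon\psi)$-face if and only if it is a $\psi_0$-face and $I\cap\cA$ lies in a $j$-basis of some $\cA(g)$. These sets are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The subdivision defined by $\psi_0+\varepsilon\psi$ is obtained by subdividing each cell of $\psi_0$ according to $\psi$, see~\cite[Section~2.3]{DRS}. The cell belonging to the cone~\eqref{eq:cones} is $S=(\cA\cap\tau)\cup\{b_{\kappa_1},\ldots,b_{\kappa_n}\}$. All linear relations on $S$ are supported on $\cA\cap\tau$. So $I\subseteq S$ is a $\psi$-face of $S$ if and only if $I\cap\cA$ is a $\psi$-face of $\cA\cap\tau$. Since $\tau$ and the $\sigma(g)$ are faces of $\cone(\cA)$, this holds if and only if $I\cap\cA$ is a $\psi$-face of some $\cA(g)$. Now (i) follows because $\psi|_\cA$ is balanced, that is, linear. Part (ii) follows from Lemma~\ref{lem:bases}.
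\end{proof}

\section{GIT-quotients with symmetry}\label{sec:git}

We now pass to the Gale dual of $\cB$, allowing repeated columns in the degree matrix. For the facts on toric GIT used here, see~\cite[Chapters~14 and~15]{CLS}.

\begin{construction}[The quotients]\label{con:git}
The group $W:=\ZZ^{\cB}/M$ is free, because $\cB$ generates $L$. Let $H:=\Hom(W,\CC^*)$, and let $q_u\in W$ be the class of the unit vector of $u\in\cB$. Choose $G$-invariant multiplicities $\mu\colon\cB\to\ZZ_{>0}$ such that
\begin{itemize}[leftmargin=*]
\item $\mu$ is constant on $\cA$, and equal to $1$ there if $r>0$;
\item $\mu_u$ is divisible by $p$ for every new vector $u$.
\end{itemize}
The torus $H$ acts on $V:=\bigoplus_{u\in\cB}\CC^{\mu_u}$, with weight $q_u$ on the summand of $u$. Let $G$ act on $V$ by a free permutation action on the coordinates which lifts the action on $\cB$. This is possible because only new vectors can be fixed by $G$. We obtain an action of $H\rtimes G$ on $V$.

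For $z\in V$, let $I(z):=\{u\in\cB\mid z_u=0\}$. The point $z$ is semistable for a class $[\psi]\in W_\QQ$ if and only if $[\psi]\in\cone(q_u\mid u\notin I(z))$, that is, if and only if $I(z)$ is a $\psi$-face of $\cB$. Set
\[
\widetilde Y:=V^{\rm ss}(\psi_0)/\!\!/H,\qquad
\widetilde X_j:=V^{\rm ss}(\psi_0+\varepsilon\psi)/\!\!/H,
\]
where $\psi$ is $G$-invariant with $w(\psi)\in\lambda_j^\circ$ and $\varepsilon>0$ is small. By Lemma~\ref{lem:refine}, $\widetilde X_j$ does not depend on $\psi$. These toric varieties are projective, since $\Phi$ is complete. There are $G$-equivariant morphisms $\widetilde X_j\to\widetilde Y$, which are birational since $\psi_0$ is positive on $\cB$. Finally, put
\[
\widehat X_j:=\widetilde X_j/G,\qquad \widehat Y:=\widetilde Y/G,\qquad e:=\sum_{u\text{ new}}(\mu_u-1).
\]
\end{construction}

We record the basic properties of these varieties. By Lemma~\ref{lem:refine}(ii), $H$ has finite stabilizers on the semistable set defining $\widetilde X_j$. Hence $\widetilde X_j$ and $\widehat X_j$ are $\QQ$-factorial. Every point of $V$ with at most one vanishing coordinate is semistable for all $j$, and it has trivial stabilizer in $H$ because the vectors of $\cB$ are primitive. So the $\widetilde X_j$ are isomorphic in codimension one, and
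\[
\Cl(\widetilde X_j)=W,\qquad -K_{\widetilde X_j}=[\mu],\qquad
\dim\widetilde X_j=\rk L+\sum_{u\in\cB}(\mu_u-1).
\]
The space $\Cl(\widehat X_j)_\QQ=W_\QQ^G$ consists of the classes of $G$-invariant functions on $\cB$.

An element of $H\rtimes G$ outside $H$ acts on $V$ by a monomial matrix all of whose cycles have length $p$. Its fixed space has dimension at most $\dim V/p$. A $G$-fixed point of $\widetilde Y$ or $\widetilde X_j$ is the image of a point with closed $H$-orbit in the semistable set, and that point is fixed by such an element. Therefore the $G$-fixed loci have codimension at least
\begin{equation}\label{eq:fixed}
(1-1/p)\dim V-2\dim H .
\end{equation}
Note that $H$ does not depend on $\mu$. From now on, we assume that~\eqref{eq:fixed} is at least two. Then $-K_{\widehat X_j}=[\mu]$ in $W^G_\QQ$.

\begin{lemma}\label{lem:curves}
Let $1\le j\le s$ and let $\psi\colon\cB\to\QQ$ be $G$-invariant.
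\begin{enumerate}
\item If $w(\psi)=0$, then the class $[\psi]$ on $\widehat X_j$ is pulled back from $\widehat Y$. In particular, $K_{\widehat Y}$ is $\QQ$-Cartier and $\widehat X_j\to\widehat Y$ is crepant.
\item If $w(\psi)\in\lambda_j^\circ$, then $[\psi]$ is ample on $\widehat X_j$ over $\widehat Y$.
\item Let $\gamma$ be one of the forms $\ell_{j'}-\ell_j$ with $j'\ne j$, or $w_i$ with $i\le r$. There is a constructible subset of $\widehat Y$ of dimension at least $e$ such that the fibre of $\widehat X_j$ over each of its points contains a curve on which the degree function $\psi\mapsto\deg[\psi]$ is a positive multiple of $\psi\mapsto\gamma(w(\psi))$. For $\gamma=w_i$, these curves cover a dense subset of a prime divisor of $\widehat X_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to argue on $\widetilde X_j\to\widetilde Y$. In (i), both $[\psi_0]$ and $[\psi_0+\varepsilon\psi]$ descend to $\widetilde Y$ by Lemma~\ref{lem:refine}(i). This applies to $\psi=\mu$, which is constant on $\cA$. In (ii), the class $[\psi_0+\varepsilon\psi]$ is ample on $\widetilde X_j$ by construction.

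For (iii), consider a relation $\sum_{u\in I_+}u=c\sum_{u\in I_-}u$ in $\cA(0)$, chosen as follows. For $\gamma=\ell_{j'}-\ell_j$, take
\[
I_+=J_{j'}(0),\qquad I_-=J_j(0),\qquad c=1.
\]
For $\gamma=w_i$, choose a triple of type $i$ attached to $0$ and take
\[
I_+=\{x_i^+(h),x_i^-(h)\},\qquad I_-=\{v_i(h)\},\qquad c=2.
\]
The relation defines a one-parameter subgroup of $H$ with weight $1$ on $I_+$, weight $-c$ on $I_-$, and weight $0$ elsewhere. By~\eqref{eq:key}, it pairs with $[\psi]$ to $\gamma(w(\psi))$.

Fix arbitrary vectors $z_u\neq0$ for $u\notin I_+\cup I_-$, put $z_u=0$ for $u\in I_-$, and let $(z_u)_{u\in I_+}$ run through all nonzero vectors. Then $I(z)$ lies in a $j$-basis of $\cA(0)$. We obtain a morphism
\[
\PP\Bigl(\bigoplus_{u\in I_+}\CC^{\mu_u}\Bigr)\ \longrightarrow\ \widetilde X_j
\]
along which $[\psi]$ has degree $\gamma(w(\psi))$. Under the one-parameter subgroup, all these points $z$ have the same limit. It has zero set $I_+\cup I_-\subseteq\cA(0)$, so it is $\psi_0$-semistable. Thus the projective space is mapped to a point of $\widetilde Y$, and the images of its lines are the required curves. For $\gamma=w_i$, we have $\mu=1$ on $\cA$, and the curves cover a dense subset of the divisor $\{z_{v_i(h)}=0\}$.

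It remains to bound the dimension of the set of image points in $\widetilde Y$. Since $\sigma(0)\in\Phi$, there is $m\in M_\QQ$ such that $\psi_0-m$ is nonnegative on $\cB$ with zero set $\cA(0)$. The monomials whose multidegree is a fixed integral multiple of $\psi_0-m$ define a rational map from $\widetilde Y$ to $\prod_{u\notin\cA(0)}\PP(\CC^{\mu_u})$. It is regular at the points just constructed and maps them onto this product, which has dimension at least $e$.
\end{proof}

\begin{proposition}\label{prop:cut}
Let $Y\subseteq\widehat Y$ be the intersection of $c$ general members of an ample basepoint-free linear system, where $0\le c<e$ and $\dim Y\ge3$. Let $X_j\subseteq\widehat X_j$ be the preimage of $Y$. If all $X_j$ are terminal, then $Y$ is canonical, the $X_j$ are exactly the minimal models over $Y$, and $\Lambda(Y)$ is the normal fan of $P$.
\end{proposition}

We use the following theorem of Ravindra/Srinivas~\cite[Theorem~1]{RS}: if $Z$ is a normal projective variety of dimension at least four and $Z'$ is a general member of an ample basepoint-free linear system, then restriction $\Cl(Z)\to\Cl(Z')$ is an isomorphism.

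\begin{proof}[Proof of Proposition~\ref{prop:cut}]
By Bertini's theorem, $Y$ and the $X_j$ are normal and irreducible, the morphisms $X_j\to Y$ are birational, and the $X_j$ are isomorphic in codimension one. By adjunction and Lemma~\ref{lem:curves}(i), the $X_j\to Y$ are crepant. So $Y$ is canonical.

We first show that restriction $\Cl(\widehat X_j)_\QQ\to\Cl(X_j)_\QQ$ is surjective. By the theorem just quoted, $\Cl(\widehat Y)\to\Cl(Y)$ is surjective. Hence it suffices to treat the exceptional prime divisors of $X_j\to Y$. Since $Y$ is general, each of them is a component of $E\cap X_j$ for an exceptional prime divisor $E$ of $\widehat X_j\to\widehat Y$. By the negativity lemma, $E$ is not nef over $\widehat Y$. By Lemma~\ref{lem:curves}(ii), its class $[\psi]$ has $w(\psi)\notin\lambda_j$. So $E$ is negative on one of the families of curves in Lemma~\ref{lem:curves}(iii), and it contains these curves. The image of $E$ in $\widehat Y$ therefore has dimension at least $e>c$. By Bertini's irreducibility theorem~\cite[Th\'eor\`eme~6.3]{Jou}, $E\cap X_j$ is irreducible. This proves surjectivity. In particular, $X_j$ is $\QQ$-factorial, hence a minimal model over $Y$.

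Since $c<e$, the variety $X_j$ contains curves from each family in Lemma~\ref{lem:curves}(iii). The corresponding forms $\gamma$ cut out the cone $\lambda_j$, which contains no line. Together with parts (i) and (ii) of that lemma, this shows that $[\psi]|_{X_j}\mapsto w(\psi)$ is an isomorphism $N^1(X_j/Y)\to\QQ^k$ which maps $\Nef(X_j/Y)$ onto $\lambda_j$. These isomorphisms are compatible with strict transform.

Finally, let $i\le r$. Every curve of the family for $\gamma=w_i$ which meets $X_j$ lies in $X_j$, so these curves cover a dense subset of a divisor of $X_j$. A class which is movable over $Y$ thus satisfies $w_i\ge0$. Hence the cones $\lambda_j$ cover $\Mov(X_j/Y)$, and there is no further minimal model.
\end{proof}

\section{Examples}\label{sec:examples}

Before choosing the multiplicities, we illustrate Theorem~\ref{thm:main}(i) by two examples. The second is the local model behind Construction~\ref{con:config}.

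\begin{example}
The anticanonical class of $\overline M_{0,6}$ is nef and big, and the anticanonical model is the Igusa quartic $Y\subseteq\PP^4$. A smooth threefold has no small $K$-negative extremal contraction, and threefold flops preserve smoothness~\cite{Kol}. Hence every wall in the interior of $\Mov(\overline M_{0,6})$ is a flop over $Y$, and the small $\QQ$-factorial modifications of $\overline M_{0,6}$ are the minimal models over $Y$. The $176\,512\,180$ chambers found in~\cite{BKR} are therefore the vertices of a $15$-dimensional polyhedron. It is unbounded, as $Y$ is singular along lines.
\end{example}

\begin{example}\label{ex:segre}
Let $Y$ be the projective cone over the Segre embedding of $(\PP^1)^{k+1}$, where $k\ge1$. At the vertex, $Y$ is the toric variety of a cone with generators $u_j,u_j'$ and relations
\[
u_1+u_1'\ =\ \ldots\ =\ u_{k+1}+u_{k+1}'.
\]
As in Lemma~\ref{lem:bases}, there are $k+1$ projective small resolutions. A function $\psi$ is relatively ample on the $j$-th one if and only if $\psi(u_j)+\psi(u'_j)$ is smaller than the other $k$ sums. So $\Lambda(Y)$ is the normal fan of a $k$-simplex, and $\dim Y=k+2$.
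\end{example}

The dimension in this example is optimal. In particular, no fixed dimension suffices in Theorem~\ref{thm:main}(ii) and (iii).

\begin{proposition}
If $\Lambda(Y)$ is the normal fan of a $k$-simplex with $k\geq 1$, then $\dim Y\ge k+2$.
\end{proposition}

\begin{proof}
Let $X\to Y$ be a minimal model. It is small, since $Y$ is terminal. Let $D_1,\ldots,D_k$ generate $\Nef(X/Y)$, let $F$ be a positive-dimensional component of a fibre, and let $x\in F$ be general.

Consider the convex cone of classes which have a multiple that is relatively generated at $x$. It contains $\Nef(X/Y)$, and it contains no relatively anti-ample class. It cannot contain a second maximal cone of $\Lambda(Y)$, because two maximal cones together contain all $k+1$ rays. Hence $x$ lies in the exceptional locus of each of the $k$ flopping contractions of $X$ over $Y$.

So for every $i$, the divisor $\sum_{i'\ne i}D_{i'}$ is not big on $F$. Every monomial of degree $\dim F$ in $D_1,\ldots,D_k$ which omits some $D_i$ thus vanishes on $F$. Since $D_1+\ldots+D_k$ is ample on $F$, we get $k\le\dim F\le\dim Y-2$.
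\end{proof}

\section{The realization of fans and flop graphs}\label{sec:realization}

We now apply Proposition~\ref{prop:cut} with two choices of the multiplicities $\mu$. If $P$ is a point, any smooth variety of the required type will do, so we keep the assumption $k\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $\mu=1$ on $\cA$ and $\mu=pN$ on the new vectors, where $N$ is large. Then $\dim\widehat Y=\rk L+e$.

Let $z$ be a semistable point for $\widetilde X_j$ such that $I(z)$ contains no new vector. By Lemmas~\ref{lem:refine}(ii) and~\ref{lem:bases}(i), $I(z)$ is part of a lattice basis of $L$. Equivalently, the $q_u$ with $u\notin I(z)$ generate $W$, so $z$ has trivial stabilizer in $H$. Hence the singular locus of $\widetilde X_j$ has codimension at least $pN$.

Let $Z\subseteq\widehat Y$ be the union of the images of these singular loci and of the $G$-fixed locus of $\widetilde Y$. All $\widehat X_j$ are smooth over $\widehat Y\setminus Z$. By~\eqref{eq:fixed}, the codimension of $Z$ tends to infinity with $N$. Put $d:=\rk L+3$ and choose $N$ such that this codimension and $\dim\widehat Y$ both exceed $d$.

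Let $Y\subseteq\widehat Y$ be a general complete intersection of dimension $d$, cut out by members of a sufficiently high multiple of an ample linear system. Then $K_Y$ is ample by adjunction, and $Y$ is disjoint from $Z$. By Bertini's theorem, the preimages $X_j$ are smooth. The codimension of $Y$ is $e-3$, so Proposition~\ref{prop:cut} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Here $r=0$. Put $\mu:=N\psi_0$, where $N$ is large and so divisible that $(N/p)\psi_0$ agrees on each cone of $\Phi$ with an element of $M$.

We show that the $\widehat X_j$ are terminal. Let $z$ be a semistable point for $\widetilde X_j$. Its stabilizer in $H$ is finite and depends only on $I(z)$. So its stabilizer $S$ in $H\rtimes G$ has order at most some constant $n_0$ independent of $N$. By Luna's slice theorem, $\widehat X_j$ is \'etale locally at the image of $z$ the quotient by $S$ of the normal space to the orbit $H\cdot z$.

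A nontrivial element of $S\cap H$ acts by a nontrivial scalar on some summand $\CC^{\mu_u}$. An element of $S\setminus H$ has at least $(1-1/p)\dim V$ eigenvalues different from $1$ on $V$. Passing to the normal space removes only $\dim H$ eigenvalues. So for large $N$, every nontrivial element of $S$ has more than $n_0$ eigenvalues different from $1$ on the normal space. It is then not a quasi-reflection and has age greater than one. By the Reid--Tai criterion~\cite{Reid}, $\widehat X_j$ is terminal.

The class $-K_{\widehat Y}=N[\psi_0]$ is ample. Proposition~\ref{prop:cut} with $c=0$ shows that $\Lambda(\widehat Y)$ is the normal fan of $P$. By part (i) of the theorem, $\widehat Y$ is a terminal Fano variety.

By the choice of $N$, every $\psi_0$-semistable point admits a nonvanishing monomial of degree $(N/p)[\psi_0]$. So this class is an ample basepoint-free line bundle on $\widetilde Y$. Its norm is an ample basepoint-free line bundle on $\widehat Y$ which is $\QQ$-linearly equivalent to $-K_{\widehat Y}$. A general member $Y$ of its linear system has $K_Y\sim_\QQ0$. Its preimages $X_j$ are terminal by~\cite[Lemma~5.17]{KM}. Proposition~\ref{prop:cut} with $c=1$ and part (i) of the theorem finish the proof.
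\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Necessity follows from Theorem~\ref{thm:main}(i), applied to the canonical model.

Conversely, let $P\subseteq(\QQ^k)^*$ be any rational polyhedron, with vertices $\ell_1,\ldots,\ell_s$ and recession cone $\sigma^\vee$. The cone $\sigma$ is full-dimensional. Choose a linear surjection $\pi\colon\QQ^n\to\QQ^k$ with $\pi(\QQ^n_{\ge0})=\sigma$, and set
\[
P'\ :=\ \conv(\pi^*\ell_1,\ldots,\pi^*\ell_s)+(\QQ^n_{\ge0})^\vee .
\]
The bounded faces of $P$ are the faces on which some $w\in\sigma^\circ$ attains its minimum, and likewise for $P'$ and $\QQ^n_{>0}$. Since $\pi(\QQ^n_{>0})=\sigma^\circ$, the injection $\pi^*$ maps the bounded faces of $P$ bijectively to those of $P'$. Now apply Theorem~\ref{thm:main}(ii) to $P'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mds}]
Let $D$ be a rational class in the interior of $\Mov(X)$ and let $Y$ be its ample model. By~\cite{HK}, the chambers containing $D$ are the nef cones of small $\QQ$-factorial modifications $X_j$ of $X$ with birational morphisms $X_j\to Y$. The local fan at $D$ is complete, and its maximal cones are the $\Nef(X_j/Y)$. By Lemma~\ref{lem:regular}, it is the normal fan of a polytope.

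Conversely, let $Y$ be the Fano variety from Theorem~\ref{thm:main}(iii) and let $X\to Y$ be a minimal model. Then $X$ is a terminal weak Fano variety, hence a Mori dream space~\cite[Corollary~1.3.2]{BCHM}. The ample model of $-K_X$ is $Y$, so the local fan at $-K_X$ is the complete fan $\Lambda(Y)$.
\end{proof}

Theorems on polyhedra now translate into statements on minimal models. We give three of them. For a terminal variety $Y$, we call the dimension of $\Lambda(Y)$ the \emph{defect} of $Y$; it is the rank of $\Cl(Y)/\operatorname{Pic}(Y)$.

\begin{corollary}\
\begin{enumerate}
\item Every finite tree is the flop graph of a variety of general type.
\item The flop graph over a terminal canonical model of defect $k\geq1$ is $k$-connected. For $k=3$, the graphs that occur are exactly the $3$-connected planar graphs.
\item There is an algorithm deciding whether a finite poset is the poset of cones of $\Lambda(Y)$ for a terminal canonical model $Y$ if and only if there is an algorithm deciding whether a polynomial equation over $\QQ$ has a rational solution.
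\end{enumerate}
\end{corollary}

\begin{proof}
For (i), let $d$ be the path metric on the vertex set of the tree. By Dress~\cite{Dre}, the bounded faces of the polyhedron $\{x\mid x_u+x_{u'}\ge d(u,u')\text{ for all }u,u'\}$ form the given tree. Apply Corollary~\ref{cor:graphs}.

By Theorem~\ref{thm:main}, the fans of terminal canonical models of defect $k$ are exactly the normal fans of rational $k$-polytopes. Part (ii) follows from the theorems of Balinski and Steinitz and the rational realizability of $3$-polytopes, see~\cite[Lectures~3 and~4]{Zie}. Part (iii) follows from the theorem of Sturmfels~\cite{Stu} that recognizing the face lattices of rational polytopes is equivalent to Hilbert's tenth problem over~$\QQ$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:graphs} covers all varieties of general type, but Theorem~\ref{thm:main}(ii) prescribes the fan itself only when the recession cone is simplicial or zero. We do not determine the fans $\Lambda(Y)$ with other supports. Likewise, Corollary~\ref{cor:mds} is a local statement: it does not classify the decompositions of the whole moving cone of a Mori dream space.
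\end{remark}

\end{document}
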